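\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Proof{\noindent{\it Proof -- }}
\def\QED{\hfill$\square$\bigskip}
\def\NN{{\mathbb N}}
\def\KK{{\mathbb K}}
\def\SG{{\mathfrak S}}
\def\HH{{\mathcal H}}
\def\D{{\bf D}}
\def\des{\operatorname{des}}
\def\dist{\operatorname{dist}}

\title[Multivariate codes and flag complexes]%
{Multivariate codes \\ and the $h$-vectors of flag complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cook and Nagel, and independently Constantinescu and Varbaro, conjectured that
the $h$-vector of a vertex decomposable flag complex is the $f$-vector of a
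flag complex. We disprove this conjecture. We exhibit a polynomial which counts
the cliques of no graph, although it is the $h$-polynomial of a balanced vertex
decomposable flag complex, and also of a vertex decomposable flag ball. The
proof goes through a multivariate refinement of the $h$-polynomial, which
records the effect of inserting runs of letters.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Eulerian polynomial} counts permutations by descents.
Dumont~\cite{Du} found that it also counts the sub-diagonal sequences
($0\leq a_i\leq n-i$) by their number $\dist(a)$ of distinct nonzero entries:
\begin{equation}
\label{dumont}
\sum_{\sigma\in\SG_n} t^{\des(\sigma)} = \sum_{a} t^{\dist(a)}.
\end{equation}
The left-hand side is the $h$-polynomial of a flag complex, the barycentric
subdivision of a simplex. The right-hand side is the $f$-polynomial of another
flag complex (see Section~\ref{sec-not}). Skandera~\cite{Sk} extended
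(\ref{dumont}) to words, and obtained in this way an identity of the same kind
for the order complex of any product of chains. Some ten years later, Cook and
Nagel~\cite{CN} and Constantinescu and Varbaro~\cite{CV} were led to a general
statement, whose weakest form is the following.

\begin{conjecture}
\label{conj}
For every balanced vertex decomposable flag complex $\Delta$, there is a flag
complex $\Gamma$ such that
\begin{equation}
\label{equi}
h(\Delta;t)=f(\Gamma;t).
\end{equation}
\end{conjecture}

Conversely, the $f$-polynomial of any flag complex is the $h$-polynomial of such
a $\Delta$~\cite{CN,CV}, so that the conjecture would identify two sets of
polynomials. If $\Gamma$ is not required to be flag, then~(\ref{equi}) can be
solved for every Cohen--Macaulay flag complex $\Delta$, by the theorem of
Caviglia, Constantinescu and Varbaro~\cite{CCV} on Kalai's conjecture. A flag
$\Gamma$ is known to exist when $\Delta$ is the Cohen--Macaulay independence
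complex of a bipartite graph~\cite{CN} or of a chordal graph~\cite{BVT}, and
when $\Delta$ is a Cohen--Macaulay flag complex of dimension $d-1$ with $2d$
vertices and no cone point~\cite{CV}. For the distributive lattices of posets of
width two, one is provided by the non-nesting rook placements of Alexandersson
and Jal~\cite{AJ}.

We show here that Conjecture~\ref{conj} is false. Throughout, $z$ stands for
$1+t$.

\begin{theorem}
\label{main}
Let $M\geq 329$ be an integer, and set
\begin{equation}
\label{PM}
\begin{split}
P_M(t) = z^{11M}&+t\,z^{10M}+t\,z^{9M}+2t\,z^{7M}\\
&+t^2z^{6M}+t^2z^{5M}+t\,z^{4M+1}+2t^2.
\end{split}
\end{equation}
\begin{enumerate}
\item[(i)] $P_M$ is the $h$-polynomial of a balanced vertex decomposable flag
complex.
\item[(ii)] $P_M$ is the $h$-polynomial of a vertex decomposable flag ball of
dimension $d-1$ with $2d+1$ vertices and no cone point, where $d=11M+4$.
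\item[(iii)] $P_M$ is not the $f$-polynomial of any flag complex.
\end{enumerate}
\end{theorem}

In particular, the result of~\cite{CV} on complexes with $2d$ vertices fails
as soon as one more vertex is allowed.

Our method resembles the work of Hivert, Novelli and Thibon~\cite{HNT} on the
Foata--Sch\"utzenberger equidistribution. They replace a one-variable identity
by a multivariate one, and prove the latter with codes which are
\emph{compatible with the shuffle}. Inserting new letters then leaves the code
of the old word unchanged, and a whole run of letters contributes an explicit
factor to the generating function. We set up a similar mechanism
for~(\ref{equi}) in Section~\ref{sec-runs}, and use it in the opposite
direction. In~\cite{HNT}, compatibility is a means of proving an
equidistribution. Here it turns out to be an obstruction.
Section~\ref{sec-cores} describes two small complexes for which~(\ref{equi})
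has a solution, but no compatible one. Section~\ref{sec-long} shows that,
after long runs have been inserted in these complexes, the multivariate
obstruction can be read from the one-variable polynomial.

Two further ingredients are classical. Our insertion is a variant of the
whiskering of graphs~\cite{Vi,CN}, and the encoding of several variables by
distant powers of a single one is Kronecker's substitution.

\section{Notations}
\label{sec-not}

\subsection*{Complexes}

All simplicial complexes are finite. Two vertices are \emph{adjacent} if they
form a face, and a complex is \emph{flag} if every set of pairwise adjacent
vertices is a face. A flag complex is thus determined by its graph. We write
$\Delta-X$ for the complex of the faces disjoint from a set $X$ of vertices. A
\emph{cone point} is a vertex which belongs to all facets.

If the largest faces of $\Delta$ have $d$ vertices, its \emph{$f$-polynomial}
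and \emph{$h$-polynomial} are
\begin{equation}
f(\Delta;t)=\sum_{\sigma\in\Delta}t^{|\sigma|},
\qquad
h(\Delta;t)=\sum_{\sigma\in\Delta}t^{|\sigma|}(1-t)^{d-|\sigma|}.
\end{equation}
The faces with $d-1$ vertices are the \emph{ridges}. The complex is
\emph{balanced} if its graph can be properly coloured with $d$ colours.

\subsection*{Vertex decompositions}

A complex is \emph{vertex decomposable of rank $d$} if it is a simplex with $d$
vertices, or if it has a vertex $y$ whose deletion is vertex decomposable of
rank $d$ and whose link is vertex decomposable of rank $d-1$. All its facets
then have $d$ vertices. A cone over such a complex is vertex decomposable of
rank $d+1$.

We shall quote two facts. Vertex decomposable complexes are shellable, hence
Cohen--Macaulay~\cite{PB}. A shellable pure complex in which every ridge lies
in at most two facets is a ball or a sphere~\cite{DK}. It is a ball if $h$ has
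degree less than $d$, since the coefficient of $t^d$ is $1$ for a sphere.

\subsection*{Codes}

We call \emph{code} for $\Delta$ any flag complex $\Gamma$
satisfying~(\ref{equi}).

For example, identify a sub-diagonal sequence $a$ with the set of pairs
$(j,\{i\,|\,a_i=j\})$, where $j$ runs over its nonzero entries. A collection of
such pairs comes from a sequence exactly when the values are distinct and the
sets of positions are disjoint. These conditions bear on two pairs at a time,
so that the sequences are the faces of a flag complex. By~(\ref{dumont}), it is
a code for the barycentric subdivision of a simplex, and the saillance code
of~\cite{HNT} matches its faces of size $k$ with the permutations having $k$
descents. For $n=3$, the vertices are $010$, $100$, $110$, $200$, and the only
edge is $210$, which gives $1+4t+t^2$.

\section{Inserting runs of letters}
\label{sec-runs}

A \emph{marked complex} is a flag complex $\Delta$, together with a face $F$ of
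the largest size $d$, and sets $X_1,\ldots,X_r$ of vertices outside $F$, called
the \emph{marks}. For $T\subseteq\{1,\ldots,r\}$, we set
$X_T=\bigcup_{i\in T}X_i$.

To \emph{insert a letter of type $i$} is to add two vertices $p$ and $p'$. The
vertex $p'$ is adjacent to all vertices except $p$, and $p$ is adjacent to all
vertices except $p'$ and those of $X_i$. Given $\D=(D_1,\ldots,D_r)\in\NN^r$,
we denote by $\Delta^\D$ the flag complex obtained by inserting a run of $D_i$
letters of type $i$, for each $i$. We put $D=D_1+\cdots+D_r$.

For a face $S$ of $\Delta-F$, let $\delta(S)$ be the number of vertices of $F$
which are not adjacent to all vertices of $S$, and let
\begin{equation}
\label{xS}
x_S=\prod_{i\,:\,S\cap X_i\neq\emptyset}x_i,
\end{equation}
where the $x_i$ are commuting indeterminates.

\begin{definition}
The \emph{multivariate $h$-polynomial} of a marked complex is
\begin{equation}
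\label{defH}
\HH(t;x_1,\ldots,x_r)=\sum_{S\in\Delta-F}t^{|S|}(1-t)^{\delta(S)-|S|}\,x_S.
\end{equation}
\end{definition}

\begin{theorem}
\label{runs}
For all $\D\in\NN^r$,
\begin{equation}
\label{runs-gf}
h(\Delta^\D;t)=z^{D}\,\HH(t;z^{-D_1},\ldots,z^{-D_r}).
\end{equation}
If all the complexes $\Delta-X_T$ are vertex decomposable of rank $d$, then
$\Delta^\D$ is vertex decomposable of rank $d+D$.
\end{theorem}

We split the proof into three lemmas.

\begin{lemma}
\label{l-facet}
One has $h(\Delta;t)=\HH(t;1,\ldots,1)$.
\end{lemma}

\Proof
Write a face as $S\cup R$, with $S\cap F=\emptyset$ and $R\subseteq F$. As
$\Delta$ is flag, for a given $S$, the set $R$ is an arbitrary subset of a set
of $d-\delta(S)$ vertices. The sum over $R$ of the terms of $h(\Delta;t)$ is
therefore
\begin{equation}
t^{|S|}(1-t)^{d-|S|}\Bigl(1+\frac{t}{1-t}\Bigr)^{d-\delta(S)}
=t^{|S|}(1-t)^{\delta(S)-|S|}.
\end{equation}
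\QED

\begin{lemma}
\label{l-gf}
Equation~(\ref{runs-gf}) holds.
\end{lemma}

\Proof
A face of $\Delta^\D$ has at most $d$ vertices in $\Delta$ and at most one in
each pair $\{p,p'\}$. The union of $F$ and of all the $p'$ is thus a face of
the largest size $d+D$, and we apply Lemma~\ref{l-facet} to it. The faces
disjoint from it are the $S\cup Q$, where $S\in\Delta-F$ and $Q$ is any set of
vertices $p$ whose marks are disjoint from $S$. Since
$\delta(S\cup Q)=\delta(S)+|Q|$, summing over $Q$ multiplies the term of $S$ by
$z^{D_i}$ for each $i$ such that $S\cap X_i=\emptyset$.
\QED

For example, let $\Delta$ consist of two non-adjacent vertices $f$ and $u$, with
$F=\{f\}$ and $X_1=\{u\}$. Then $\HH=1+tx_1$, and a run of length $D$ gives
$z^D+t$. For $D=1$, this is the $h$-polynomial $1+2t$ of the path $u,p',f,p$.

\begin{lemma}
\label{l-vd}
The second assertion of Theorem~\ref{runs} holds.
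\end{lemma}

\Proof
We use induction on $D$, the case $D=0$ being part of the hypothesis. Let
$\{p,p'\}$ be a letter of type $i$, and let $\D'$ be obtained from $\D$ by
decreasing $D_i$ by one. The deletion of $p$ is the cone with apex $p'$ over
$\Delta^{\D'}$. The link of $p$ is $(\Delta-X_i)^{\D'}$, where $\Delta-X_i$
carries the marks $X_j\setminus X_i$ and satisfies the same hypothesis as
$\Delta$. Both are vertex decomposable, of ranks $d+D$ and $d+D-1$.
\QED

Two other properties survive the insertions.

\begin{proposition}
\label{survive}
If $\Delta$ is balanced, so is $\Delta^\D$. If every ridge of $\Delta$ lies in
at most two faces of size $d$, then every ridge of $\Delta^\D$ lies in at most
two faces of size $d+D$.
\end{proposition}

\Proof
For the first point, give a new colour to each pair $\{p,p'\}$. For the second
one, there are two kinds of ridges in $\Delta^\D$. A ridge having $d$ vertices
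in $\Delta$ misses exactly one pair, and can only be completed by a vertex of
this pair. A ridge having $d-1$ vertices in $\Delta$ meets all pairs, and can
only be completed by a vertex which completes its trace on $\Delta$.
\QED

We can now state a compatibility condition resembling that of~\cite{HNT}. Let $\Gamma$ be
a flag complex with sets of vertices $Y_1,\ldots,Y_r$, and define $x_S$ for
$S\in\Gamma$ by~(\ref{xS}), with $Y_i$ in place of $X_i$. We say that $\Gamma$
is a \emph{compatible code} for the marked complex $\Delta$ if
\begin{equation}
\label{compat}
\sum_{S\in\Gamma}t^{|S|}x_S=\HH(t;x_1,\ldots,x_r).
\end{equation}

\begin{corollary}
If $\Delta$ has a compatible code, then every $\Delta^\D$ has a code.
\end{corollary}

\Proof
For each $i$, add to $\Gamma$ a run of $D_i$ vertices, adjacent to all vertices
except those of $Y_i$. By~(\ref{compat}), the $f$-polynomial of the resulting
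flag complex is the right-hand side of~(\ref{runs-gf}).
\QED

\section{Two complexes without compatible codes}
\label{sec-cores}

We define two marked complexes $\Delta_1$ and $\Delta_2$. In both of them,
$\Delta-F$ consists of the two triangles $\{v,u_1,w_1\}$ and $\{v,u_2,w_2\}$,
and the marks are
\begin{equation}
X_1=\{u_1,v\},\qquad X_2=\{u_2,v\},\qquad X_3=\{v\},\qquad X_4=\{w_1,w_2\}.
\end{equation}
The face $F$ is $\{f_1,f_2,f_3\}$ for $\Delta_1$ and $\{f_1,f_2,f_3,f_4\}$ for
$\Delta_2$. Each of the five other vertices is adjacent to all vertices of $F$
\emph{except} those listed below it:
\begin{equation}
\label{partners}
\begin{array}{|c|c|c|c|c|c|}
\hline
         & u_1 & u_2 & w_1 & w_2 & v \\
\hline
\Delta_1 & f_1 & f_1 & f_2 & f_2 & f_1,\ f_3 \\
\hline
\Delta_2 & f_1 & f_2 & f_3 & f_4 & f_1,\ f_2 \\
\hline
\end{array}
\end{equation}
Their facets are given in Section~\ref{sec-tables}.

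\begin{theorem}
\label{cores}
The complexes $\Delta_1$ and $\Delta_2$ have the same multivariate
$h$-polynomial
\begin{equation}
\label{Hcore}
\begin{split}
\HH = 1&+t\,x_1+t\,x_2+2t\,x_4+t(1+t)\,x_1x_2x_3\\
&+t^2x_1x_4+t^2x_2x_4+2t^2x_1x_2x_3x_4.
\end{split}
\end{equation}
For all $\D\in\NN^4$, the complex $\Delta_1^\D$ is balanced and vertex
decomposable, and $\Delta_2^\D$ is a vertex decomposable ball.
\end{theorem}

The first of the two lemmas needed is the clique-whiskering of~\cite{CN}. Its
proof is short enough to be included.

\begin{lemma}
\label{l-whisk}
Let $K$ be a flag complex and $F$ a face with $d$ vertices. Assume that each
vertex outside $F$ is non-adjacent to exactly one vertex of $F$, called its
partner, and that vertices with the same partner are non-adjacent. Then $K$ is
vertex decomposable of rank $d$.
\end{lemma}

\Proof
If there is no vertex outside $F$, then $K$ is a simplex. Otherwise, let $y$ be
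such a vertex and $f$ its partner. The deletion of $y$ satisfies the hypothesis
for $F$. The link of $y$ satisfies it for $F\setminus\{f\}$, because no
neighbour of $y$ has partner $f$. We conclude by induction on the number of
vertices.
\QED

\begin{lemma}
\label{l-core}
All the complexes $\Delta_1-X_T$ are vertex decomposable of rank $3$, and all
the complexes $\Delta_2-X_T$ are vertex decomposable of rank $4$.
\end{lemma}

\Proof
By~(\ref{partners}), Lemma~\ref{l-whisk} applies to every induced subcomplex
which contains $F$ but not $v$. This settles the cases where $v\in X_T$. In the
other ones, $T$ is $\emptyset$ or $\{4\}$, the lemma applies to the deletion of
$v$, and there remains to consider the link of $v$.

In $\Delta_1$, this link is the path $w_1,u_1,f_2,u_2,w_2$. In $\Delta_2$, it
is the strip of triangles
\begin{equation}
w_1u_1f_4,\qquad u_1f_4f_3,\qquad f_4f_3u_2,\qquad f_3u_2w_2.
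\end{equation}
Removing $X_4$ suppresses the first and the last facet of each list. In all
four cases, every facet after the first one is the cone, with a new apex, over
a ridge of the previous facet. Deleting these apices in reverse order gives a
vertex decomposition, of rank $2$ for $\Delta_1$ and of rank $3$ for
$\Delta_2$.
\QED

\noindent{\it Proof of Theorem~\ref{cores} -- }
The values of $\delta$ are the same in both complexes. They are displayed in
Section~\ref{sec-tables}, and summing the terms of~(\ref{defH})
gives~(\ref{Hcore}). Vertex decomposability follows from Lemma~\ref{l-core} and
Theorem~\ref{runs}.

The complex $\Delta_1$ is balanced, with colour classes $\{f_1,u_1,u_2\}$,
$\{f_2,w_1,w_2\}$ and $\{f_3,v\}$. The non-adjacent pairs of $\Delta_2$ are the
edges of the cycle $u_1,u_2,w_1,w_2$, those of the path $u_1,f_1,v,f_2,u_2$,
and the pairs $w_1f_3$ and $w_2f_4$. This graph has no triangle. The vertices
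completing a given ridge are pairwise non-adjacent, so there are at most two of
them. Proposition~\ref{survive} carries both properties to $\Delta_1^\D$ and
$\Delta_2^\D$ respectively. Finally, $h(\Delta_2^\D;t)$ has degree at most
$D+2$ by~(\ref{runs-gf}), whereas the rank is $D+4$. Hence $\Delta_2^\D$ is a
ball.
\QED

Take now $\D=(M,2M,4M,4M)$, so that $D=11M$. Equations~(\ref{runs-gf})
and~(\ref{Hcore}) give
\begin{equation}
h(\Delta_1^\D;t)=h(\Delta_2^\D;t)=P_M(t).
\end{equation}
The ball $\Delta_2^\D$ has rank $11M+4$ and $22M+9$ vertices. Each vertex has a
non-neighbour, so that there is no cone point. This proves parts (i) and (ii)
of Theorem~\ref{main}.

Before any insertion, both complexes have $h$-polynomial $1+5t+5t^2$, and the
pentagon is a code for them. However, the following holds.

\begin{proposition}
\label{nocompat}
Neither $\Delta_1$ nor $\Delta_2$ has a compatible code.
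\end{proposition}

\Proof
By~(\ref{Hcore}), such a code has five vertices $u_1$, $u_2$, $w_1$, $w_2$,
$v$, with monomials $x_1$, $x_2$, $x_4$, $x_4$, $x_1x_2x_3$. The monomial of an
edge is the least common multiple of those of its ends. The term
$2t^2x_1x_2x_3x_4$ forces $v$ to be adjacent to $w_1$ and to $w_2$. The terms
$t^2x_1x_4$ and $t^2x_2x_4$ force each $u_i$ to be adjacent to some $w_j$. The
term $t^2x_1x_2x_3$ forces $v$ to be adjacent to some $u_i$. The code then
contains a triangle, while~(\ref{Hcore}) has no term in $t^3$.
\QED

\section{Long runs}
\label{sec-long}

A code for $\Delta_1^\D$ or $\Delta_2^\D$ is not assumed to bear any relation
to the marks. We shall see that, for long runs, it nevertheless contains five
vertices to which the argument of Proposition~\ref{nocompat} can be adapted.

\begin{theorem}
\label{nocode}
For $M\geq329$, there is no flag complex $\Gamma$ such that
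$f(\Gamma;t)=P_M(t)$.
\end{theorem}

Suppose that $\Gamma$ is such a complex. The polynomial $P_M$ has degree
$D=11M$, and its coefficient of $t$ is $D+5$. Choose a face $A$ of $\Gamma$ with
$D$ vertices, and let $C$ be the set of the five other vertices. Until the end
of the proof, the word \emph{face} refers to faces of $\Gamma$ contained in $C$,
and \emph{edge} to such faces of size two.

For $S\subseteq C$, let $N(S)$ be the set of vertices of $A$ which are not
adjacent to all vertices of $S$, and let $n(S)=|N(S)|$. Note that
$N(S\cup S')=N(S)\cup N(S')$. Since $\Gamma$ is flag, a face $S$ can be extended
by an arbitrary subset of $A\setminus N(S)$. Dividing $f(\Gamma;t)=P_M(t)$ by
$z^D$, we thus get
\begin{equation}
\label{laurent}
\sum_{S}t^{|S|}z^{-n(S)}=\sum_{m}g_m\,z^{-Mm},
\end{equation}
where $S$ runs over the faces, and $m$ and $g_m$ take the values
\begin{equation}
\label{gm}
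\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
m   & 0 & 1 & 2 & 4  & 5   & 6   & 7     & 11   \\
\hline
g_m & 1 & t & t & 2t & t^2 & t^2 & t+t^2 & 2t^2 \\
\hline
\end{array}
\end{equation}
The contradiction will come out of four lemmas. The first one splits
(\ref{laurent}) into eight identities, one for each monomial of~(\ref{Hcore}).

\begin{lemma}
\label{l-level}
For each face $S$, there is a unique $m$ in~(\ref{gm}), called the level
$\ell(S)$ of $S$, such that
\begin{equation}
\varepsilon(S):=n(S)-M\ell(S)\qquad\text{satisfies}\qquad
|\varepsilon(S)|\leq82.
\end{equation}
Moreover, for each $m$,
\begin{equation}
\label{level}
\sum_{\ell(S)=m}t^{|S|}z^{-\varepsilon(S)}=g_m.
\end{equation}
\end{lemma}

\Proof
Regard both sides of~(\ref{laurent}) as Laurent polynomials in $z$, by putting
$t=z-1$. The exponents of the term of $S$ lie in the real interval
$J_S=[-n(S),-n(S)+|S|]$, and those of the term of $m$ lie in $K_m=[-Mm,-Mm+2]$.
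Consider the connected components of the union of all these intervals. They are
disjoint, so that~(\ref{laurent}) holds separately on each of them.

The total length of the $J_S$ is at most $\sum_{S\subseteq C}|S|=80$, and two
consecutive intervals $K_m$ are separated by a gap of length at least $M-2>80$.
A component therefore contains at most one $K_m$, and has length at most $82$.
If a component contains some $J_S$, its part of the left-hand side
of~(\ref{laurent}) is nonzero, being positive at $t=1$. It must then contain an
interval $K_m$, and this gives $|n(S)-Mm|\leq82$. Such an $m$ is unique as
$M>164$, and~(\ref{level}) is the identity on the component of $K_m$,
multiplied by $z^{Mm}$.
\QED

From now on, we expand~(\ref{level}) as a power series in $t$.

\begin{lemma}
\label{l-vert}
The vertices of $C$ can be named $u_1$, $u_2$, $w_1$, $w_2$, $v$ in such a way
that their levels are $1$, $2$, $4$, $4$, $7$. For every edge $\{y,y'\}$,
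\begin{equation}
\label{subadd}
\max(\ell(y),\ell(y'))\leq\ell(\{y,y'\})\leq\ell(y)+\ell(y').
\end{equation}
\end{lemma}

\Proof
The empty face has level $0$ and contributes $1$ to~(\ref{level}). Hence the
coefficient of $t$ in $g_m$ is the number of vertices of level $m$. The
inequalities~(\ref{subadd}) hold with $n$ in place of $\ell$. Replacing $n$ by
$M\ell$ creates an error of at most $3\cdot82<M$, and the levels are integers.
\QED

\begin{lemma}
\label{l-top}
For $j=1,2$, the pair $\{v,w_j\}$ is an edge, it is contained in no larger
face, and
\begin{equation}
\label{cover}
N(v)\cup N(w_j)=A.
\end{equation}
In particular, $\{w_1,w_2\}$ is not an edge.
\end{lemma}

\Proof
For $m=11$, Equation~(\ref{level}) reads
\begin{equation}
\sum_{\ell(S)=11}t^{|S|}(1+t)^{D-n(S)}=2t^2.
\end{equation}
As $n(S)\leq D$, each term is a polynomial with nonnegative coefficients. There
are thus exactly two faces of level $11$, and both are edges with $N(S)=A$.
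By~(\ref{subadd}), they can only be $\{v,w_1\}$ and $\{v,w_2\}$. A larger face
containing one of them would also have $N(S)=A$, and would be a third face of
level $11$. Finally, if $\{w_1,w_2\}$ were an edge, then $\{v,w_1,w_2\}$ would
be a face, since $\Gamma$ is flag.
\QED

\begin{lemma}
\label{l-edges}
No edge has level $4$ or $7$.
\end{lemma}

\Proof
There is no vertex of level $5$ or $6$. Comparing the coefficients of $t^2$
in~(\ref{level}), we find exactly one edge of level $5$ and one edge of level
$6$. By~(\ref{subadd}), they do not contain $v$ and differ from $\{u_1,u_2\}$.
By Lemma~\ref{l-top}, they are thus of the form $\{u_i,w_j\}$.

We claim that if $\{u_i,w_1\}$ and $\{u_i,w_2\}$ are both edges, they have the
same level. Indeed, let $B=A\setminus N(v)$. By~(\ref{cover}), $N(w_j)$ contains
$B$, and
\begin{equation}
\label{excess}
|N(w_j)\setminus B|=n(w_j)+n(v)-D=\varepsilon(w_j)+\varepsilon(v)\leq164.
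\end{equation}
Both numbers $n(\{u_i,w_j\})$ then lie between $|N(u_i)\cup B|$ and
$|N(u_i)\cup B|+164$. So $M$ times the difference of the two levels is at most
$164+2\cdot82=328$ in absolute value, which proves the claim.

It follows that one of the edges of levels $5$ and $6$ contains $u_1$ and the
other one contains $u_2$. It also follows that there is no further edge
$\{u_i,w_j\}$, since it would be a second edge of level $5$ or $6$. As each
$u_i$ is adjacent to some $w_j$, Lemma~\ref{l-top} shows that it is not
adjacent to $v$. Apart from the edges of levels $5$, $6$ and $11$, the only
possible edge is therefore $\{u_1,u_2\}$, whose level is at most $3$.
\QED

\noindent{\it Proof of Theorem~\ref{nocode} -- }
By Lemma~\ref{l-edges}, only the vertices contribute to the coefficient of $t^2$
in~(\ref{level}) for $m=7$ and for $m=4$. This yields
\begin{equation}
\varepsilon(v)=-1,\qquad \varepsilon(w_1)+\varepsilon(w_2)=0.
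\end{equation}
On the other hand, (\ref{excess}) shows that
$\varepsilon(w_j)+\varepsilon(v)\geq0$ for $j=1,2$. Adding these two
inequalities gives $-2\geq0$, which is absurd.
\QED

The proof of Theorem~\ref{main} is now complete. We have not tried to make $M$
small.

\section{Consequences}

The Stanley--Reisner ring of a flag complex is defined by quadratic monomials.
When it is Cohen--Macaulay, one might hope to prove~(\ref{equi}) by finding a
quadratic Gr\"obner basis for a quotient by a linear system of parameters. In
our examples, the Hilbert series of this quotient already rules it out.

\begin{corollary}
Let $\KK$ be an infinite field and $M\geq329$. There is a Cohen--Macaulay
algebra over $\KK$, defined by quadratic monomials, whose Artinian reductions
have Hilbert series $P_M(t)$. No standard graded algebra with this Hilbert
series is defined by a Gr\"obner basis of degree at most two.
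\end{corollary}

\Proof
For the first point, take the Stanley--Reisner ring of either complex of
Theorem~\ref{main}. If an algebra of finite dimension has an initial ideal
generated in degree at most two, this ideal contains the square of each
variable. The standard monomials are then the faces of a flag complex, and
Theorem~\ref{nocode} applies.
\QED

Two related questions are not decided by our examples. Skandera~\cite{Sk}
conjectured that the $h$-vector of a finite distributive lattice counts the
chains of some poset, and Nevo and Petersen~\cite{NP} asked whether the
$\gamma$-vector of a flag sphere is the $f$-vector of a flag complex. A positive
answer to either one would provide codes for the complexes in question. By
Theorem~\ref{main}, these codes cannot be obtained from vertex decomposability
and flagness alone, and the statement for spheres has no counterpart for the
$h$-vectors of balls.

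\section{Tables}
\label{sec-tables}

Each of the complexes $\Delta_1$ and $\Delta_2$ has eleven facets. In the first
table, they are arranged according to their trace $S$ outside $F$.

\begin{equation*}
\begin{array}{c@{\qquad}c@{\qquad}c}
S & \Delta_1 & \Delta_2 \\[4pt]
\emptyset & f_1f_2f_3 & f_1f_2f_3f_4 \\[4pt]
u_1 & u_1f_2f_3 & u_1f_2f_3f_4 \\
u_2 & u_2f_2f_3 & u_2f_1f_3f_4 \\
w_1 & w_1f_1f_3 & w_1f_1f_2f_4 \\
w_2 & w_2f_1f_3 & w_2f_1f_2f_3 \\[4pt]
u_1w_1 & u_1w_1f_3 & u_1w_1f_2f_4 \\
u_2w_2 & u_2w_2f_3 & u_2w_2f_1f_3 \\
vu_1 & vu_1f_2 & vu_1f_3f_4 \\
vu_2 & vu_2f_2 & vu_2f_3f_4 \\[4pt]
vu_1w_1 & vu_1w_1 & vu_1w_1f_4 \\
vu_2w_2 & vu_2w_2 & vu_2w_2f_3
\end{array}
\end{equation*}

The second table lists the fourteen terms of~(\ref{defH}), which are the same
for both complexes. Its last column is the integer $m$ for which $x_S$ becomes
$z^{-Mm}$ when $\D=(M,2M,4M,4M)$.

\begin{equation*}
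\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
S & \delta(S) & t^{|S|}(1-t)^{\delta(S)-|S|} & x_S & m \\[4pt]
\emptyset & 0 & 1 & 1 & 0 \\[4pt]
u_1 & 1 & t & x_1 & 1 \\
u_2 & 1 & t & x_2 & 2 \\
w_1,\ w_2 & 1 & t & x_4 & 4 \\[4pt]
u_1w_1 & 2 & t^2 & x_1x_4 & 5 \\
u_2w_2 & 2 & t^2 & x_2x_4 & 6 \\[4pt]
v & 2 & t(1-t) & x_1x_2x_3 & 7 \\
vu_1,\ vu_2 & 2 & t^2 & x_1x_2x_3 & 7 \\[4pt]
vw_1,\ vw_2 & 3 & t^2(1-t) & x_1x_2x_3x_4 & 11 \\
vu_1w_1,\ vu_2w_2 & 3 & t^3 & x_1x_2x_3x_4 & 11
\end{array}
\end{equation*}

\end{document}
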